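\documentclass[11pt]{article}
\usepackage[top=3cm,bottom=3cm,left=2.4cm,right=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\FL}{\mathsf{FL}}
\newcommand{\FLx}[1]{\mathsf{FL}_{\mathsf{#1}}}
\newcommand{\bplus}{\mathsf{B}^+}
\newcommand{\ax}[1]{\mathsf{#1}}
\newcommand{\alg}[1]{\mathbf{#1}}
\newcommand{\var}[1]{\mathsf{Var}(#1)}
\newcommand{\ld}{\backslash}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Dn}{\mathbf{Dn}}
\newcommand{\V}{\mathcal{V}}

\title{Separating Craig from deductive interpolation:\\ The basic relevant and substructural logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

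\begin{document}

\maketitle

\begin{abstract}
The positive relevant logic $\bplus$ was recently shown to have the Craig interpolation property (CIP), which has long been known for the full Lambek calculus $\FL$. In logics this weak, the usual passage from the CIP to the deductive interpolation property (DIP) is unavailable, and it has remained open whether $\FL$ has the DIP.
We prove that it does not. One entailment refutes the DIP for $\FL$, for its extensions by weakening or by contraction, for their distributive and involutive versions, and for lattice-ordered groups. It follows that integral residuated lattices lack the amalgamation property, which answers a question of Jipsen and Santschi. A second entailment shows that no logic between $\bplus$ and $\mathsf{R}$ has the DIP.
These results determine exactly which combinations of exchange, weakening, contraction, distribution and involution yield deductive interpolation. Finally, we prove that $\FL$ with contraction lacks the CIP. It is the only basic substructural logic that does.
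\end{abstract}

\section{Introduction}\label{sec:intro}

Substructural logics arise by giving up some of the structural rules of exchange, weakening and contraction. Their common base is the full Lambek calculus $\FL$, and the \textit{basic} substructural logics are obtained by restoring some of these rules~\cite{GJKO}. Relevant logics reject weakening but retain the distribution of conjunction over disjunction. They range from the weak system $\bplus$ to the strong system $\mathsf{R}$~\cite{AB,RLR}. In both families, interpolation takes two forms. The \textit{Craig interpolation property} (CIP) asks for an interpolant for each provable implication. The \textit{deductive interpolation property} (DIP) asks for one whenever a formula is derivable from hypotheses.

In the presence of exchange the picture for the basic logics is classical. The logics $\FLx{e}$, $\FLx{ew}$ and $\FLx{ec}$ have the CIP by Maehara's method, and a local deduction theorem converts this into the DIP~\cite{GO,GJKO}. Without exchange, Maehara's method still gives the CIP for $\FL$ and $\FLx{w}$~\cite{OK,GJKO}, but the conversion breaks down; see~\cite{KO} for the relations between the various properties in this setting. The algebraic route is also blocked. Jipsen and Santschi~\cite{JS} recently solved a long-standing problem by showing that residuated lattices lack the amalgamation property, and they left the integral case open. Amalgamation implies the DIP, but the converse relies on the congruence extension property~\cite{MMT}, which residuated lattices do not have. Nor is exchange necessary for the DIP: continuum-many extensions of $\FL$ have the DIP without deriving exchange~\cite{FMS}. To the best of our knowledge, the DIP has thus remained undecided for $\FL$, $\FLx{w}$ and $\FLx{c}$, and the CIP for $\FLx{c}$. We refer to~\cite{Fussner,Metcalfe} for recent surveys.

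The relevant logics present a similar gap. Urquhart~\cite{Urq93} refuted interpolation for the strong systems $\mathsf{T}$, $\mathsf{E}$ and $\mathsf{R}$ through a failure of amalgamation. Two positive results have lately reopened the subject. Fussner and Tedder~\cite{FT} established deductive interpolation for a proper extension of $\mathsf{R}$ with the variable-sharing property, and De Martin Polo and Gao~\cite{DG} established Craig interpolation for $\bplus$. This raises the question whether the weak relevant logics have the DIP as well.

In this paper, we answer all these questions in the negative. Table~\ref{tab:results} shows the outcome for the main systems.

\begin{table}[h]
\centering
\begin{tabular}{c|ccc|ccc|c}
 & $\FL$ & $\FLx{w}$ & $\FLx{c}$ & $\FLx{e}$ & $\FLx{ew}$ & $\FLx{ec}$ & $\bplus$\\
\hline
CIP & yes & yes & \textbf{no} & yes & yes & yes & yes\\
DIP & \textbf{no} & \textbf{no} & \textbf{no} & yes & yes & yes & \textbf{no}
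\end{tabular}
\caption{Interpolation in the basic systems. The entries in bold are proved here.}
\label{tab:results}
\end{table}

\noindent\textbf{Methodology.} \
Our proofs are algebraic. To refute amalgamation, one finds two incompatible extensions of an algebra, and the argument may use the defining relations of both. To refute the DIP, one may use the relations of only one extension, since the variables private to the conclusion of an entailment are subject to no hypotheses. The first extension must therefore force an inequality on \emph{all} elements of any algebra containing it. Without exchange, we achieve this with a direct decomposition of the unit. In the relevant logics we use a covering $u\leq k\vee b$, which by distribution splits every element below $u$. This second argument builds on the use of relative complements by Urquhart~\cite{Urq99} and by Jipsen and Santschi~\cite{JS}. Apart from one lattice-ordered group and algebras derived from it, all the countermodels are small finite algebras.

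\smallskip

\noindent\textbf{Contribution of this paper.} \
First, we give a necessary condition for the DIP that applies to every axiomatic extension of $\FL$ (Theorem~\ref{thm:skew}). It refutes the DIP for $\FL$, $\FLx{w}$, $\FLx{c}$ and lattice-ordered groups (Theorem~\ref{thm:fl}), so the CIP does not imply the DIP for substructural logics. It also solves Problem~1 of~\cite{JS} and decides the DIP for every extension of $\FL$ by knotted axioms. Second, we show that no logic between $\bplus$ and $\mathsf{R}$ has the DIP (Theorem~\ref{thm:relevant}). Together with the known positive results, this classifies all combinations of exchange, weakening, contraction, distribution and involution (Theorem~\ref{thm:classification}). Third, we refute the CIP for $\FLx{c}$ (Theorem~\ref{thm:flc}).

\smallskip

\noindent\textbf{Structure of the paper.} \
Section~\ref{sec:logics} introduces the logics and the known facts that we use, and Section~\ref{sec:tools} collects three algebraic tools. Section~\ref{sec:exchange} treats deductive interpolation without exchange. Section~\ref{sec:relevant} treats the relevant logics and derives the classification. Section~\ref{sec:craig} concerns Craig interpolation for $\FLx{c}$, and Section~\ref{sec:con} lists some remaining questions.

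\section{The basic substructural and relevant logics}\label{sec:logics}

We begin with the algebraic semantics of $\FL$, for which the standard reference is~\cite{GJKO}.

\begin{definition}
A \emph{residuated lattice} is an algebra $\alg A=\langle A,\wedge,\vee,\cdot,\ld,/,1\rangle$ such that $\langle A,\wedge,\vee\rangle$ is a lattice, $\langle A,\cdot,1\rangle$ is a monoid, and
\[
xy\leq z\quad\text{iff}\quad y\leq x\ld z\quad\text{iff}\quad x\leq z/y .
\]
It is \emph{integral} if $1$ is its greatest element. An \emph{FL-algebra} is a residuated lattice with a further constant $0$.
\end{definition}

Multiplication distributes over joins, and it binds more tightly than the other operations. In commutative algebras we write $x\to y$ for $x\ld y=y/x$.

Formulas are the terms of this language, and $\var{\Gamma}$ is the set of variables occurring in $\Gamma$. A formula $\varphi$ is \emph{true} under a valuation $v$ if $1\leq v(\varphi)$. We also write $\varphi\leq\psi$ for the formula $\varphi\ld\psi$, which is true exactly when $v(\varphi)\leq v(\psi)$. For a variety $\V$ of FL-algebras, $\Gamma\vdash_\V\varphi$ means that $\varphi$ is true under every valuation into a member of $\V$ under which all of $\Gamma$ is true. These consequence relations are precisely the axiomatic extensions of $\FL$~\cite{GO}, and we identify each with its variety. We consider the following axioms:
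\[
\begin{array}{lll}
(\ax e) & \text{exchange} & xy\leq yx\\
(\ax w) & \text{weakening} & x\leq 1\ \text{ and }\ 0\leq x\\
(\ax c) & \text{contraction} & x\leq x^2\\
(\ax d) & \text{distribution} & x\wedge(y\vee z)\leq(x\wedge y)\vee(x\wedge z)\\
(\ax{inv}) & \text{involution} & 0/(x\ld 0)=x=(0/x)\ld 0 .
\end{array}
\]
For a set $S$ of axioms, $\FL_S$ is the extension of $\FL$ by $S$. An involutive algebra is \emph{cyclic} if it satisfies $x\ld 0=0/x$. A \emph{knotted axiom} is an inequality $x^m\leq x^n$ with $m\geq1$, $n\geq0$ and $m\neq n$.

Next, we recall the relevant logic $\bplus$~\cite{RLR}. Its connectives are $\wedge,\vee,\to$, and its axioms are
\[
\begin{array}{ll}
\varphi\to\varphi, & \varphi\wedge(\psi\vee\chi)\to(\varphi\wedge\psi)\vee(\varphi\wedge\chi),\\
\varphi_1\wedge\varphi_2\to\varphi_i,\qquad & (\varphi\to\psi)\wedge(\varphi\to\chi)\to(\varphi\to\psi\wedge\chi),\\
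\varphi_i\to\varphi_1\vee\varphi_2, & (\varphi\to\chi)\wedge(\psi\to\chi)\to(\varphi\vee\psi\to\chi).
\end{array}
\]
Its rules are modus ponens, adjunction, and \emph{affixing}, which leads from $\varphi\to\psi$ and $\chi\to\theta$ to $(\psi\to\chi)\to(\varphi\to\theta)$. We write $\Gamma\vdash_{\bplus}\varphi$ if $\varphi$ can be derived from $\Gamma$ and the axioms by these rules. The logic $\mathsf{R}^{\mathsf t}$, that is, $\mathsf{R}$ with Ackermann's constant, is $\FLx{e,c,d,inv}$, where negation is $x\to0$. Its counterpart with weakening in place of contraction, $\mathsf{RWK}$, is $\FLx{e,w,d,inv}$.

\begin{definition}[Interpolation properties]
A logic $\vdash$ has the
\begin{itemize}
\item \emph{CIP} if, whenever $\vdash\varphi\leq\psi$, there is a formula $\theta$ with $\var{\theta}\subseteq\var{\varphi}\cap\var{\psi}$ such that $\vdash\varphi\leq\theta$ and $\vdash\theta\leq\psi$;
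\item \emph{DIP} if, whenever $\Gamma\vdash\varphi$, there is a set $\Delta$ with $\var{\Delta}\subseteq\var{\Gamma}\cap\var{\varphi}$ such that $\Gamma\vdash\delta$ for all $\delta\in\Delta$ and $\Delta\vdash\varphi$.
\end{itemize}
For relevant logics, $\varphi\leq\psi$ is read as $\varphi\to\psi$.
\end{definition}

In our counterexamples $\Gamma$ is finite, so they also refute the version of the DIP in which $\Gamma$ and $\Delta$ are single formulas. The following facts are used only for the positive halves of our classifications.

\begin{fact}[{\cite{OK,GO}, \cite[Ch.~5]{GJKO}, \cite{GM}}]\label{fact:known}
The logics $\FL$ and $\FLx{w}$ have the CIP. The logics $\FLx{e}$, $\FLx{ew}$, $\FLx{ec}$ and their extensions by $(\ax{inv})$ have both the CIP and the DIP, as do Johansson's minimal logic, intuitionistic logic and classical logic.
\end{fact}

\section{Algebraic tools for refuting interpolation}\label{sec:tools}

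The three lemmas of this section are standard. We include proofs so that the countermodels can be checked directly. An algebra is a \emph{model} of $\vdash$ if $\vdash$ preserves truth under every valuation into it.

\begin{lemma}\label{lem:transfer}
Let $\alg B$ and $\alg C$ be models of $\vdash$ with a common subalgebra $\alg A$. Let $v$ and $v'$ be valuations into $\alg B$ and $\alg C$, respectively, and let $X$ be a set of variables with $v(x)=v'(x)\in A$ for all $x\in X$.
\begin{enumerate}
\item[(i)] If $\Gamma$ is true under $v$ and $\varphi$ is not true under $v'$, then $\Gamma$ and $\varphi$ have no deductive interpolant with variables in $X$.
\item[(ii)] If no $s\in A$ satisfies both $v(\varphi)\leq s$ and $s\leq v'(\psi)$, then $\varphi\leq\psi$ has no Craig interpolant with variables in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every formula with variables in $X$ receives the same value in $A$ under $v$ and $v'$. In (i), an interpolant would be true under $v$, hence under $v'$, and this would make $\varphi$ true under $v'$. In (ii), the value of an interpolant would be such an element $s$.
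\end{proof}

An \emph{ordered semigroup} is a semigroup with a partial order for which multiplication is monotone in both arguments. We write $\dn K$ for the downset generated by $K$.

\begin{lemma}\label{lem:downsets}
Let $P$ be an ordered semigroup and $U$ a downset such that $\dn(Ux)=\dn x=\dn(xU)$ for every $x\in P$. Then the downsets of $P$ form a distributive residuated lattice $\Dn(P)$ under intersection and union, with unit $U$ and
\[
K\cdot L=\dn(KL),\qquad K\ld L=\{x: Kx\subseteq L\},\qquad L/K=\{x:xK\subseteq L\}.
\]
\end{lemma}

\begin{proof}
By monotonicity, $K\ld L$ and $L/K$ are downsets, and both bracketings of a product of three downsets $K,L,M$ equal $\dn(KLM)$. Residuation is immediate, and the assumption on $U$ makes it a unit.
\end{proof}

We regard $\Dn(P)$ as an FL-algebra by setting $0=\varnothing$. To obtain involutive algebras, we use two constructions studied by Galatos and Raftery~\cite{GR}, the first of which goes back to Meyer~\cite{Meyer}.

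\begin{lemma}\label{lem:involution}
Every residuated lattice $\alg D$ is a subalgebra of the $0$-free reduct of a cyclic involutive FL-algebra $\alg D^\dagger$, which satisfies $(\ax c)$ if $\alg D$ does. Every integral $\alg D$ is likewise a subalgebra of a cyclic involutive FL-algebra $\alg D^\ddagger$ satisfying $(\ax w)$. Both constructions preserve $(\ax e)$, $(\ax d)$ and the subalgebra relation.
\end{lemma}

\begin{proof}
Let $D'=\{x':x\in D\}$ be a disjoint copy of $D$ with the reversed order. Put $x''=x$ and $0=1'$, and extend the multiplication of $\alg D$ by
\[
x\cdot y'=(y/x)',\qquad y'\cdot x=(x\ld y)'\qquad(x,y\in D).
\]
For $\alg D^\dagger$, add two elements $\bot=\top'$ and $\top=\bot'$ and use the order $\bot<D<D'<\top$. Let $x'y'=\top$ for $x,y\in D$, let $\bot$ be absorbing, and let $\top s=s\top=\top$ for $s\neq\bot$. For $\alg D^\ddagger$, use the order $D'<D$ and let $x'y'=0$.

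For a triple with one factor in $D'$ and two in $D$, associativity amounts to the laws $(y/z)/x=y/xz$, $z\ld(y/x)=(z\ld y)/x$ and $z\ld(x\ld y)=xz\ld y$. For the other new triples, both bracketings give the same one of $\bot$, $\top$, $0$. Inspecting the cases gives $st\leq0$ iff $t\leq s'$ iff $s\leq t'$. Hence the residuals exist and are $s\ld t=(t's)'$ and $t/s=(st')'$. In particular, $s\ld0=s'=0/s$, and on $D$ the residuals are the original ones. The preservation claims follow directly from the definitions.
\end{proof}

\section{Deductive interpolation without exchange}\label{sec:exchange}

In this section, we isolate a configuration that cannot occur in a variety with the DIP. We then find it in three algebras.

\subsection{Splitting the unit}

Consider the following hypotheses and conclusion, whose common variables are $p,q,a,u$:
\[
\Gamma_1=\{\,1\leq b\vee c,\quad b\leq p\wedge1,\quad c\leq q,\quad cub\leq a\,\},
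\qquad
\varphi_1=\bigl((y\wedge u)\ld(py\vee a)\bigr)\vee q .
\]

\begin{proposition}\label{prop:first}
$\Gamma_1\vdash_{\FL}\varphi_1$.
\end{proposition}

\begin{proof}
Suppose that $\Gamma_1$ is true in an FL-algebra, and put $x=y\wedge u$. Then
\[
xb\;\leq\;(b\vee c)xb\;=\;bxb\vee cxb\;\leq\;py\vee cub\;\leq\;py\vee a .
\]
Thus $b\leq x\ld(py\vee a)$. Since $c\leq q$, we obtain $1\leq b\vee c\leq\varphi_1$.
\end{proof}

With exchange, $p\vee q$ is an interpolant. Without exchange, $p$ cannot be moved past $y$, and the proof depends on the hidden elements $b$ and $c$. The next lemma will let us adjoin such elements to any commutative algebra in which $p\vee q=1$.

\begin{lemma}\label{lem:split}
Let $\alg A$ be a commutative FL-algebra, and let $p,q\in A$ satisfy $p\vee q=1$. Then $\alg A$ has congruences $\equiv_p$ and $\equiv_q$ such that $p\equiv_p1$, $q\equiv_q1$, and their intersection is the identity relation.
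\end{lemma}

\begin{proof}
For $r\leq1$, let $x\equiv_r y$ iff $r^jx\leq y$ and $r^jy\leq x$ for some $j\geq 1$. This is an equivalence relation, and $r\equiv_r1$. It is a congruence: if $r^jx\leq y$, then commutativity and $r\leq 1$ give $r^j(s\ast x)\leq s\ast y$ for every $s\in A$ and $\ast\in\{\wedge,\vee,\cdot,\to\}$, and also $r^j(y\to s)\leq x\to s$.

Suppose that $x\equiv_p y$ and $x\equiv_q y$. We may use the same exponent $j$ for both. Each monomial in the expansion of $(p\vee q)^{2j}$ has at least $j$ factors $p$ or at least $j$ factors $q$, so $1=(p\vee q)^{2j}\leq p^j\vee q^j$. Hence $x\leq p^jx\vee q^jx\leq y$, and symmetrically $y\leq x$.
\end{proof}

\begin{definition}[Skew algebras]\label{def:skew}
An FL-algebra $\alg C$ is \emph{skew} if it has a commutative subalgebra $\alg A$, elements $p,q\in A$ and an element $y\in C$ such that
\begin{itemize}
\item $p\vee q=1$;
\item $y$ lies between two elements of $A$;
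\item $1\nleq(y\ld py)\vee q$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:skew}
If a variety $\V$ of FL-algebras contains a skew algebra, then $\Gamma_1\vdash_\V\varphi_1$ has no deductive interpolant. In particular, $\V$ lacks the DIP.
\end{theorem}

\begin{proof}
The entailment holds by Proposition~\ref{prop:first}. Let $\alg C\in\V$, $\alg A$, $p$, $q$ and $y$ be as in Definition~\ref{def:skew}. Choose $a_0,u\in A$ with $a_0\leq y\leq u$, and put $a=pa_0\in A$. Give the variables $p,q,a,u,y$ the values of the same name. Since $y\leq u$ and $a\leq py$, the value of $\varphi_1$ in $\alg C$ is $(y\ld py)\vee q$. So $\varphi_1$ is not true.

Now let $\alg B=(\alg A/{\equiv_p})\times(\alg A/{\equiv_q})$. This algebra belongs to $\V$. By Lemma~\ref{lem:split}, the map $x\mapsto([x],[x])$ identifies $\alg A$ with a subalgebra of $\alg B$. Keep the values of $p,q,a,u$, and put
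\[
g=p\wedge q\wedge(u\to a)\in A,\qquad b=([1],[g]),\qquad c=([g],[1]).
\]
As $g\leq1$, we have $b\vee c=1$. In $\alg B$ we have $p=([1],[p])$ and $q=([q],[1])$, so $b\leq p\wedge 1$ and $c\leq q$. Finally, $cub=([gu],[ug])\leq a$. Thus $\Gamma_1$ is true in $\alg B$, and Lemma~\ref{lem:transfer}(i) applies.
\end{proof}

\begin{rem}\label{rem:signature}
The proof is unchanged if $0$ is dropped or if constants for lattice bounds are added, provided that subalgebras are taken in the chosen language. Moreover, Proposition~\ref{prop:first} does not use associativity if the last hypothesis is read as $c(ub)\leq a$. The refutation of the DIP for $\FL$ below therefore also applies to the non-associative full Lambek calculus with unit.
\end{rem}

\subsection{Three skew algebras}

The first two algebras come from one multiplication table, in which $\varepsilon$ is either $z$ or $y$:
\[
\begin{array}{c|ccccc}
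\cdot & r & p & q & z & y\\
\hline
r & r & r & r & z & z\\
p & r & p & r & z & z\\
q & r & r & q & z & y\\
z & z & z & z & z & z\\
y & y & y & y & \varepsilon & \varepsilon
\end{array}
\]
\begin{itemize}
\item $P_1$ has $\varepsilon=z$. Its order is generated by $z<y<r<p$ and $r<q$.
\item $P_2$ has $\varepsilon=y$ and an additional absorbing element $\infty$. Its order is generated by $r<p<z<y<\infty$ and $r<q<y$.
\end{itemize}
In both cases let $U=\dn p\cup\dn q$. Thus $U$ is the whole of $P_1$, while in $P_2$ it is $\{r,p,q\}$.

\begin{lemma}\label{lem:finite-skew}
The algebras $\alg C_1=\Dn(P_1)$ and $\alg C_2=\Dn(P_2)$ are distributive and skew. Moreover, $\alg C_1$ satisfies $(\ax w)$ and $x^2=x^3$, and $\alg C_2$ satisfies $x=x^2$.
\end{lemma}

\begin{proof}
We first check associativity. By induction on length, every bracketing of a word over $\{r,p,q,z,y\}$ has the following value. If the word contains neither $z$ nor $y$, its value is the meet of its letters, where $r=p\wedge q$. Otherwise its value is $y$ if the first letter other than $q$ is $y$, and it is $z$ if not. The one exception is that, for $\varepsilon=z$, every word with at least two occurrences of letters from $\{z,y\}$ has value $z$.

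Monotonicity is checked by comparing the rows and the columns of the table along the generating pairs of each order. For $h\in U$ we have $hx\leq x$ and $xh\leq x$. Also $x\in\{px,qx\}$ and $x\in\{xp,xq\}$ for every $x$. So Lemma~\ref{lem:downsets} applies.

The algebra $\alg C_1$ has the seven elements $\varnothing,\dn z,\dn y,\dn r,\dn p,\dn q,U$, and it satisfies $(\ax w)$. All its elements are idempotent except $\dn y$, whose square is $\dn z$. In $P_2$ every element is idempotent and every product of two elements lies below one of them. Hence $K\cdot K=K$ for every downset $K$ of $P_2$.

Let $A_i=\{\varnothing,\dn r,\dn p,\dn q,U,P_i\}$. This set is a sublattice of $\alg C_i$. Its members inside $U$ multiply by intersection, and $P_2\cdot K=K\cdot P_2=P_2$ for $K\neq\varnothing$. So $A_i$ is closed under multiplication, which is commutative on it. To see that it is closed under residuals, let $K,L\in A_i$.
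\begin{itemize}
\item In $\alg C_1$, if $L=\varnothing$, then $K\ld L$ is $\varnothing$ or $P_1$. Otherwise $K\ld L\supseteq L\supseteq\dn r$, and every downset containing $\dn r$ belongs to $A_1$.
\item In $\alg C_2$, if $K=\varnothing$ or $L=P_2$, then $K\ld L=P_2$. Otherwise $K\ld L\subseteq U$, because a product with a factor outside $U$ lies outside $U$. Every downset contained in $U$ belongs to $A_2$.
\end{itemize}
The same arguments apply to $L/K$. Thus $A_i$ is a commutative subalgebra containing both bounds of $\alg C_i$, and $\dn p\vee\dn q=1$.

Finally, $\dn p\cdot\dn y=\dn z$. The point $p$ does not belong to $\dn y\ld\dn z$, because $yp=y\nleq z$, and it does not belong to $\dn q$. Since $p\in U$, we conclude that $1\nleq(\dn y\ld(\dn p\cdot\dn y))\vee\dn q$.
\end{proof}

The third algebra is a lattice-ordered group ($\ell$-group), viewed as an FL-algebra with $x\ld y=x^{-1}y$, $y/x=yx^{-1}$ and $0=1$. Let $\sigma$ exchange the two coordinates of $\mathbb Z^2$, and define $\alg G$ on $\mathbb Z\times\mathbb Z^2$ by
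\[
(i,s)(j,t)=(i+j,\ \sigma^j(s)+t).
\]
Put $(i,s)\leq(j,t)$ iff either $i<j$, or $i=j$ and $s\leq t$ coordinatewise. This is a lattice order, and it is invariant under multiplication on both sides.

\begin{lemma}\label{lem:group}
The $\ell$-group $\alg G$ is skew.
\end{lemma}

\begin{proof}
The elements $(i,s)$ with $i$ even form a commutative subalgebra. It contains $p=(0,(-1,0))$ and $q=(0,(0,-1))$, whose join is the unit. The element $y=(-1,(0,0))$ lies between $y^2$ and the unit, which both belong to the subalgebra. Since $py=yq$, we have $(y\ld py)\vee q=q<1$.
\end{proof}

Conjugations that permute disjoint elements are a familiar source of amalgamation failures in $\ell$-groups, going back to Pierce~\cite{Pierce}. Theorem~\ref{thm:skew} is related to that idea. What it adds is an entailment in which $y$ is subject to no hypothesis.

\subsection{The full Lambek calculus and its extensions}

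\begin{theorem}[Failure of the DIP for $\FL$]\label{thm:fl}
Every axiomatic extension of $\FL$ that is contained in $\FLx{w,d,inv}$, in $\FLx{c,d,inv}$ or in the logic of $\ell$-groups lacks the DIP. This remains true if cyclicity is added to the first two logics. In particular, $\FL$, $\FLx{w}$ and $\FLx{c}$ lack the DIP.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:involution} and~\ref{lem:finite-skew}, $\alg C_1^\ddagger$ is a cyclic model of $\FLx{w,d,inv}$, and $\alg C_2^\dagger$ is a cyclic model of $\FLx{c,d,inv}$. Both are skew, as witnessed by the commutative subalgebras $\alg A_1^\ddagger$ and $\alg A_2^\dagger$ and the same three elements as before. So each variety in question contains one of the skew algebras $\alg C_1^\ddagger$, $\alg C_2^\dagger$, $\alg G$, and Theorem~\ref{thm:skew} applies.
\end{proof}

In view of Fact~\ref{fact:known}, the logics $\FL$ and $\FLx{w}$ have the CIP without having the DIP.

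Recall that a variety has the \emph{amalgamation property} if any two of its members with a common subalgebra embed into a third member, by embeddings that agree on the subalgebra. The next result answers Problem~1 of~\cite{JS}.

\begin{corollary}\label{cor:irl}
The variety of integral residuated lattices lacks the amalgamation property.
\end{corollary}

\begin{proof}
Apply the proof of Theorem~\ref{thm:skew} to the $0$-free reducts of $\alg A_1$ and $\alg C_1$. The resulting algebra $\alg B$ is integral; it is the square of the three-element Heyting chain. In any amalgam of $\alg B$ and $\alg C_1$ over $\alg A_1$, the two valuations would combine into one under which $\Gamma_1$ is true and $\varphi_1$ is not. This contradicts Proposition~\ref{prop:first}.
\end{proof}

\begin{corollary}\label{cor:knotted}
Let $S$ be any set of knotted axioms. Then $\FL_S$ has the DIP if and only if it proves both $x\leq1$ and $x\leq x^2$, that is, if and only if it is Johansson's minimal logic.
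\end{corollary}

\begin{proof}
If no axiom $x^m\leq x^n$ in $S$ has $n=0$, then the idempotent algebra $\alg C_2$ satisfies $S$. If no axiom in $S$ has $m=1<n$, then each has $n<m$ or $2\leq m<n$, so $\alg C_1$ satisfies $S$. In both cases the DIP fails by Theorem~\ref{thm:skew}, and $\FL_S$ is not minimal logic.

Otherwise $S$ contains axioms $x^m\leq1$ and $x\leq x^n$ with $n\geq2$. Then $x\leq(1\vee x)^m\leq1$, and so $x\leq x^n\leq x^2$. Multiplication is therefore meet, which validates all knotted axioms. Hence $\FL_S$ is minimal logic, and Fact~\ref{fact:known} applies.
\end{proof}

The same splitting works in the presence of exchange when there is a second implication. A \emph{BI-algebra} is a bounded commutative residuated lattice with a Heyting implication $\Rightarrow$. These algebras model the logic of bunched implications~\cite{OP}, and we define their consequence relation by preservation of truth, as above.

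\begin{proposition}\label{prop:bi}
The varieties of BI-algebras and of integral BI-algebras lack the DIP.
\end{proposition}

\begin{proof}
Let $\Gamma_1'$ be $\Gamma_1$ with $1$ in place of $u$. It implies $b\wedge y\leq(b\vee c)(b\wedge y)\leq py\vee a$. Hence it entails $(y\Rightarrow(py\vee a))\vee q$.

Make $P_1$ commutative by redefining $yr=yp=z$. The result $P$ is again an ordered semigroup satisfying the assumption of Lemma~\ref{lem:downsets}: a word containing $z$ or $y$ now has value $y$ if it consists of one $y$ and any number of $q$'s, and value $z$ otherwise. So $\Dn(P)$ is an integral BI-algebra. The argument of Lemma~\ref{lem:finite-skew} shows that $A_1$ is closed under both $\to$ and $\Rightarrow$. These operations coincide on $A_1$, since multiplication is meet there. The congruences of Lemma~\ref{lem:split} therefore respect $\Rightarrow$, and the proof of Theorem~\ref{thm:skew} gives an integral BI-algebra $\alg B$ extending $\alg A_1$ in which $\Gamma_1'$ is true, with $a=\varnothing$. In $\Dn(P)$, however, the conclusion has the value $(\dn y\Rightarrow\dn z)\vee\dn q=\dn q<1$. Now apply Lemma~\ref{lem:transfer}(i).
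\end{proof}

\section{Deductive interpolation in relevant logics}\label{sec:relevant}

The language of $\bplus$ has neither multiplication nor a unit, so the entailment of the previous section is not available. Distribution provides another.

\subsection{From $\bplus$ to $\mathsf{R}$}

The common variables of the following hypotheses and conclusion are $u,k,d$:
\[
\Gamma_2=\{\,u\to k\vee b,\quad b\to(b\to d)\,\},\qquad
\varphi_2=\bigl(u\wedge((z\wedge k)\to d)\bigr)\to\bigl(k\vee((z\wedge u)\to d)\bigr).
\]

\begin{proposition}\label{prop:second}
$\Gamma_2\vdash_{\bplus}\varphi_2$.
\end{proposition}

\begin{proof}
Write $\varphi\preceq\psi$ for $\Gamma_2\vdash_{\bplus}\varphi\to\psi$. This relation is reflexive, and it is transitive by affixing and modus ponens. By the remaining axioms and adjunction, it obeys the laws of distributive lattices. Put $\chi=(z\wedge k)\to d$.

The first hypothesis and distribution give $z\wedge u\preceq b\vee(z\wedge k)$. Using in turn the second hypothesis, the axiom for disjunctive antecedents and affixing, we obtain
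\[
b\wedge\chi\;\preceq\;(b\to d)\wedge\chi\;\preceq\;\bigl((b\vee(z\wedge k))\to d\bigr)\;\preceq\;\bigl((z\wedge u)\to d\bigr).
\]
A second use of the first hypothesis and distribution yields $u\wedge\chi\preceq k\vee(b\wedge\chi)\preceq k\vee((z\wedge u)\to d)$.
\end{proof}

We need two pairs of countermodels. The second is a minor variant of the pair used in~\cite[Theorem~3]{JS}.

\begin{lemma}\label{lem:pairs}
There are commutative distributive residuated lattices $\alg B$ and $\alg C$ with a common subalgebra $\alg A$, and valuations $v$ and $v'$ into them that agree on $u,k,d$ with values in $A$, such that $\Gamma_2$ is true under $v$ and $\varphi_2$ is not true under $v'$. The algebras can be chosen to satisfy $(\ax c)$, and they can also be chosen integral.
\end{lemma}

\begin{proof}
In each case $\alg B$ and $\alg C$ have the same six-element lattice. Its only incomparable elements are $k$ and $e$, and $k\vee e=u$. The subalgebra $\alg A$ consists of the elements other than $e$. The variables $u$ and $k$ receive the values of the same name, and $v(b)=v'(z)=e$.

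\smallskip
\noindent\textbf{Case 1: contraction.} The lattice is $\bot<1<k,e<u<\top$. The element $\bot$ is absorbing and $1$ is the unit. The product of any two elements strictly above $1$ is $\top$, except that $e^2=u$ in $\alg B$.

Multiplication is monotone. It is associative, since any product of three elements strictly above $1$ is $\top$. It preserves the join $k\vee e$, since $xk=xu$ for $x\neq1$. As the lattice is finite, residuals exist. For $x\in\{k,u,\top\}$ and $y\neq\top$, both algebras have $x\to y=1$ if $x\leq y$, and $x\to y=\bot$ otherwise. The remaining residuals on $A$ are $1\to y=y$ and $\bot\to y=x\to\top=\top$. So $\alg A$ is a common subalgebra, and $(\ax c)$ clearly holds.

Give $d$ the value $u$. Then $\Gamma_2$ is true in $\alg B$. In $\alg C$, the antecedent of $\varphi_2$ has the value $u\wedge(1\to u)=u$, and its consequent has the value $k\vee(e\to u)=k\vee1=k$.

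\smallskip
\noindent\textbf{Case 2: integrality.} The lattice is $\bot<s<k,e<u<1$. The product of two elements of $\{k,e,u\}$ is $s$, except that $e^2=\bot$ in $\alg B$. All other products of two elements strictly below $1$ are $\bot$.

Again multiplication is monotone. Any product of three elements strictly below $1$ is $\bot$, and $xk=xu$ for $x\neq1$. So both algebras are residuated lattices. For $x\in\{s,k,u\}$ and $y\in A$ with $x\nleq y$, both have $x\to y=u$, except that $k\to\bot=u\to\bot=s$. The remaining residuals on $A$ are $1\to y=y$, and $x\to y=1$ for $x\leq y$. So $\alg A$ is a common subalgebra.

Give $d$ the value $\bot$. Then $\Gamma_2$ is true in $\alg B$. In $\alg C$, the antecedent of $\varphi_2$ has the value $u\wedge(s\to\bot)=u$, and its consequent has the value $k\vee(e\to\bot)=k\vee s=k$.

\smallskip
In both cases $u\nleq k$, so $\varphi_2$ is not true under $v'$.
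\end{proof}

\begin{theorem}[Failure of the DIP for relevant logics]\label{thm:relevant}
Let $\vdash$ be a consequence relation whose connectives include $\wedge,\vee,\to$ and are among those of $\mathsf{R}^{\mathsf t}$. If $\vdash$ contains $\vdash_{\bplus}$ and is contained in $\mathsf{R}^{\mathsf t}$ or in $\mathsf{RWK}$, then $\vdash$ lacks the DIP.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:second}, $\Gamma_2\vdash\varphi_2$. For $\mathsf{R}^{\mathsf t}$, apply the construction $\dagger$ to the algebras of Case~1 of Lemma~\ref{lem:pairs}. For $\mathsf{RWK}$, apply $\ddagger$ to those of Case~2. By Lemma~\ref{lem:involution}, this gives two models of $\vdash$ with a common subalgebra, and the values of $\Gamma_2$ and $\varphi_2$ are unchanged. Now apply Lemma~\ref{lem:transfer}(i).
\end{proof}

The theorem covers $\mathsf{B}$, $\mathsf{DW}$, $\mathsf{DJ}$, $\mathsf{DK}$, $\mathsf{TW}$, $\mathsf{EW}$, $\mathsf{RW}$, $\mathsf{T}$, $\mathsf{E}$, $\mathsf{R}$ and their positive fragments, with or without fusion and $\mathsf t$. At the strong end it recovers conclusions available from~\cite{Urq93,JS}. At the weak end, together with~\cite{DG}, it shows that $\bplus$ has the CIP but not the DIP. Some upper bound is necessary, as the extension of $\mathsf{R}$ studied in~\cite{FT} shows.

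\subsection{The classification}

We can now combine the two entailments.

\begin{theorem}[Classification]\label{thm:classification}
Let $S\subseteq\{\ax e,\ax w,\ax c,\ax d,\ax{inv}\}$. Then $\FL_S$ has the DIP if and only if
\begin{enumerate}
\item[(i)] $S$ contains both weakening and contraction, or
\item[(ii)] $S$ contains exchange and does not contain distribution.
\end{enumerate}
\end{theorem}

\begin{proof}
Under (i), $\FL_S$ is intuitionistic or classical logic. If (ii) holds and (i) does not, then $\FL_S$ is $\FLx{e}$, $\FLx{ew}$, $\FLx{ec}$ or the involutive extension of one of these. In each case Fact~\ref{fact:known} gives the DIP.

Suppose that (i) and (ii) both fail, so that $S$ omits $\ax w$ or $\ax c$. If $\ax e\notin S$, then $\FL_S$ is contained in $\FLx{w,d,inv}$ or $\FLx{c,d,inv}$, and Theorem~\ref{thm:fl} applies. If $\ax e\in S$, then also $\ax d\in S$. The axioms and rules of $\bplus$ hold in commutative distributive residuated lattices, and $\FL_S$ is contained in $\mathsf{R}^{\mathsf t}$ or $\mathsf{RWK}$. So Theorem~\ref{thm:relevant} applies.
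\end{proof}

\section{Craig interpolation for $\FLx{c}$: contraction across the partition}\label{sec:craig}

The logic $\FLx{c}$ has a cut-free sequent calculus, in which contraction applies to sequences of formulas~\cite{SO}. Its constant-free fragment inherits the variable-sharing property from $\mathsf{R}$. The difficulty for Maehara's method is that a contracted sequence may lie partly inside and partly outside the segment to be interpolated. We show that this difficulty cannot be overcome. Let
\[
\varphi_3=(y\wedge a)(y\ld b),\qquad \psi_3=z\ld zazb .
\]

\begin{proposition}\label{prop:third}
$\vdash_{\FLx{c}}\varphi_3\leq\psi_3$.
\end{proposition}

\begin{proof}
Put $x=y\wedge a$. Contracting $zx$ gives $zx(y\ld b)\leq zxzx(y\ld b)\leq zazb$.
\end{proof}

For a monoid $M$ with an absorbing element $\infty$, order $M$ by placing $\infty$ on top and leaving the other elements pairwise incomparable. Lemma~\ref{lem:downsets} applies with $U=\{1\}$. The elements of $\Dn(M)$ are $M$ and the subsets of $M\setminus\{\infty\}$. If $w^2\in\{w,\infty\}$ for all $w\in M$, then $\Dn(M)$ satisfies $(\ax c)$. We use two such monoids.
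\begin{itemize}
\item $M_1=\{1,\alpha,\beta,\xi,\delta,\infty\}$, where $\xi\xi=\xi$ and $\xi\delta=\delta\xi=\delta\delta=\delta$. Every other product of two elements different from $1$ is $\infty$. In $\Dn(M_1)$ put $a=\{\alpha,\xi\}$ and $b=\{\beta,\delta\}$.
\item $M_2$ consists of $\infty$ and the contiguous subwords of $\zeta\alpha\zeta\beta$, with the empty word as unit. The product of two words is their concatenation if this belongs to $M_2$, and $\infty$ otherwise. No non-empty square occurs in $\zeta\alpha\zeta\beta$, so $w^2=\infty$ for $w\neq1$. In $\Dn(M_2)$ put $a=\{\alpha\}$ and $b=\{\beta\}$.
\end{itemize}

\begin{lemma}\label{lem:flat}
In $\Dn(M_i)$, the eight unions of sets among $\{1\},a,b$ form, together with $M_i$, a subalgebra. The natural bijection between these two subalgebras is an isomorphism.
\end{lemma}

\begin{proof}
The sets $\{1\},a,b$ are non-empty and pairwise disjoint, so the claim holds for the lattice operations and the constants. Let $K$ and $L$ be among the nine sets, and call such a set \emph{large} if it differs from $\varnothing$ and $\{1\}$. A large set contains $\alpha$ or $\beta$.

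In both monoids $\alpha\alpha=\alpha\beta=\beta\alpha=\beta\beta=\infty$. So the product of two large sets is $M_i$. The other products have a factor $\varnothing$ or $\{1\}$.

If $K=\varnothing$ or $L=M_i$, then $K\ld L=M_i$. If $K=\{1\}$, then $K\ld L=L$. Suppose that $K$ is large and $L\neq M_i$, and let $w\neq1$. In $M_1$ the products $\alpha w$ and $\beta w$ equal $\infty$. In $M_2$ each of them is $\infty$ or a word of length at least two. In neither case do they belong to $L$. Hence $K\ld L$ is $\{1\}$ if $K\subseteq L$, and $\varnothing$ otherwise. The residual $L/K$ is computed symmetrically. Thus all operations are given by the same rules in both algebras.
\end{proof}

\begin{theorem}[Failure of the CIP for $\FLx{c}$]\label{thm:flc}
No logic between $\FLx{c}$ and the cyclic extension of $\FLx{c,d,inv}$ has the CIP. Consequently, for $S\subseteq\{\ax e,\ax w,\ax c\}$, the logic $\FL_S$ has the CIP if and only if $S\neq\{\ax c\}$.
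\end{theorem}

\begin{proof}
Let $\alg B=\Dn(M_1)$ and $\alg C=\Dn(M_2)$, and identify the two subalgebras of Lemma~\ref{lem:flat} as $\alg A$. In $\alg B$, give $y$ the value $\{\xi\}$. Then $y\wedge a=\{\xi\}$ and $y\ld b=\{\delta\}$, so $\varphi_3$ has the value $\{\delta\}$. In $\alg C$, give $z$ the value $\{\zeta\}$. Then $zazb=\{\zeta\alpha\zeta\beta\}$, so $\psi_3$ has the value $\{\alpha\zeta\beta\}$. The only element of $A$ below $\{\alpha\zeta\beta\}$ is $\varnothing$, which is not above $\{\delta\}$.

Now pass to $\alg B^\dagger$ and $\alg C^\dagger$, which are cyclic models of $\FLx{c,d,inv}$ with the common subalgebra $\alg A^\dagger$. The two values are unchanged. Each new element of $\alg A^\dagger$ is either strictly below all of $B$ or strictly above all of $C$, so none lies between them. By Proposition~\ref{prop:third} and Lemma~\ref{lem:transfer}(ii), the CIP fails throughout the stated interval. The last claim follows from Fact~\ref{fact:known}.
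\end{proof}

\begin{rem}
The same argument refutes the CIP for the extension of $\FL$ by $x\leq x^n$, for any $n\geq2$. Replace $zazb$ by $(za)^{n-1}zb$, and $\zeta\alpha\zeta\beta$ by $(\zeta\alpha)^{n-1}\zeta\beta$. This word contains no $n$-th power of a non-empty word, since $\alpha$ and $\beta$ each occur fewer than $n$ times and $\zeta\zeta$ does not occur. So $\Dn(M_2)$ satisfies $x\leq x^n$.
\end{rem}

\section{Concluding remarks}\label{sec:con}

We have determined the status of both interpolation properties for all the basic substructural logics, and of the DIP for all logics between $\bplus$ and $\mathsf{R}$. The logics $\FL$, $\FLx{w}$ and $\bplus$ interpolate implications but not derivations, and $\FLx{c}$ interpolates neither. Two questions are left for further work.

\smallskip

\noindent\textbf{Arbitrary structural rules.} \
Corollary~\ref{cor:knotted} shows that an extension of $\FL$ by knotted axioms can have the DIP only if it derives exchange. We do not know whether this holds for every extension by equations in $\vee,\cdot,1$. By~\cite{FMS}, it does not hold for arbitrary axiomatic extensions.

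\smallskip

\noindent\textbf{Semilinear logics.} \
In a totally ordered algebra, $p\vee q=1$ forces $p=1$ or $q=1$, so no subdirect product of chains is skew. Our method therefore does not decide the DIP for semilinear residuated lattices or for representable $\ell$-groups.

\section*{AI Disclosure}

This paper was written by an AI system. The verifications are those given in the text; no model finder or proof assistant was used.

\end{document}
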